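\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\er{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\e{\varepsilon}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bX{{\bf X}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\crit}{crit}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\boxi}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Minimax rates and adaptation in multivariate boundary regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study regression on $[0,1]^q$ with a $\beta$-H\"older boundary and iid one-sided errors of tail index $\alpha$. Local polynomial envelopes are known to converge uniformly at the rate $(\log n/n)^{\beta/(\alpha\beta+q)}$. We show that this rate is optimal only for $\alpha<2$, and we determine the minimax rate for all $\alpha$, $\beta$ and $q$. It has four regimes, and for every $\alpha>2$ it is faster by a power of $n$.

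One explicit estimator attains all these rates, for random and for equidistant design, without knowledge of $\alpha$ or $\beta$ and without moment conditions. It also recovers the shape of the boundary at the rate of an oracle that knows the error distribution, whenever that distribution satisfies the Cs\"org\H{o}--R\'ev\'esz condition. We prove that no estimator has this oracle property for all error distributions and all $\beta$.
\end{abstract}

\section{Introduction}

In a boundary regression model one observes
\begin{equation}\label{model}
Y_i=g(\bX_i)+\e_i,\qquad i=1,\ldots,n,
\end{equation}
with covariates $\bX_i\in[0,1]^q$ and iid errors $\e_i\le0$ that are independent of the covariates. The function $g$ is the upper boundary of the data, for instance a production frontier. The usual assumption on the error distribution function $F$ is
\begin{equation}\label{tail}
1-F(y)=c|y|^\alpha+o(|y|^\alpha),\qquad y\nearrow0,
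\end{equation}
for some $\alpha,c>0$.

Selk, Tillier and Marigliano (2020) estimate a $\beta$-H\"older boundary by local polynomials that lie above the data. Their Theorem 4.1, which extends a univariate result of Drees, Neumeyer and Selk (2019), gives the uniform rate
\begin{equation}\label{old}
(\log n/n)^{\beta/(\alpha\beta+q)}
\end{equation}
for a bandwidth that depends on $\alpha$ and $\beta$. They give no lower bound, and they leave the analysis of a data-driven bandwidth open.

Earlier work suggests that the exponent in \eqref{old} is the right one. For $\beta=2$ and $\alpha<2$, Hall and Van Keilegom (2009) prove its optimality under pointwise and integrated loss. For $\alpha\ge2$ they note that a known error density permits faster rates. Their Section 2.4 also indicates that the exponent can be close to optimal when the errors have a common but unknown density. For $q=1$, Jirak, Meister and Rei{\ss} (2014) attain the exponent adaptively under pointwise and $L_p$ loss, and they prove optimality for all $\alpha>0$. Their model, however, lets the error distribution vary with the covariate.

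The main purpose of this paper is to show that in model \eqref{model} the minimax rate under uniform loss is
\begin{equation}\label{rate}
\rho_n=\begin{cases}
(\log n/n)^{\beta/(\alpha\beta+q)}, & 0<\alpha<2,\\
n^{-\beta/(2\beta+q)}, & \alpha=2,\\
(\log n/n)^{\beta/(2\beta+q)}, & 2<\alpha\le 2+q/\beta,\\
n^{-1/\alpha}, & \alpha>2+q/\beta,
\end{cases}
\end{equation}
and that a single estimator attains it for all $\alpha,\beta\in(0,\infty)$. Thus \eqref{old} can be improved by a power of $n$ for every $\alpha>2$, even though $F$ is unknown. At $\alpha=2$ the logarithm that usually accompanies uniform loss disappears. To our knowledge, the minimax rate for $\alpha\ge2$ is new even for $q=1$.

We first estimate the \textit{shape} of $g$, that is, $g$ up to an additive constant, and then fix its \textit{level} by the largest residual. This division goes back to corrected least squares (Greene (1980)). Nonparametric two-step procedures based on mean or quantile regression appear in Martins-Filho and Yao (2007) and Fang et al.\ (2022). A mean or a fixed quantile cannot give the first two lines of \eqref{rate}, so our first step uses all dyadic quantile levels at once.

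The accuracy of this step is governed by the gaps between dyadic quantiles of $F$. Wang and Gao (2026) showed that such gaps determine the optimal rate for estimating the centre of an unknown symmetric log-concave density, and our modulus \eqref{Psi} is a variant of theirs. Related results, up to logarithmic factors, are due to Compton and Valiant (2025) for location and to Compton and Schramm (2026) for linear regression. These papers treat finite-dimensional parameters, and their adaptive estimators rely on symmetric errors. Young, Shah and Samworth (2026) adapt local polynomial regression to a smooth error density through its score. Simultaneous adaptation to smoothness and to regular or irregular noise is posed as Problem VIII in Lepski (2015). Theorem \ref{th:oracle} provides such adaptation for the shape of $g$, for isotropic H\"older classes and uniform loss.

Section \ref{sec:model} states the assumptions and Section \ref{sec:est} constructs the estimator. The results are presented in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.

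\subsection*{Notation}

We write $\|\bx\|$ for the maximum norm on $\er^q$, $\|u\|_\infty$ for the supremum norm, and $\osc(u)=\sup u-\inf u$. The largest integer strictly below $\beta$ is $\langle\beta\rangle$. The quantile function of $F$ is $Q(t)=\inf\{y:F(y)\ge t\}$, and $y_{(1)}\le\ldots\le y_{(N)}$ are the ordered entries of $y\in\er^N$. For $k\ge1$ we put
\[
I_k=[1-2^{-k},1-2^{-k-1}],\qquad I_{-k}=[2^{-k-1},2^{-k}],\qquad p_k=p_{-k}=2^{-k-1}.
\]
These intervals cover $(0,1)$, and $p_k$ is the length of $I_k$. Constants $C$ and $c$ may change from line to line. Throughout, $n\ge3$.

\section{The model}\label{sec:model}

We consider model \eqref{model} under the following assumptions.
\begin{enumerate}
\item[(A1)] \textbf{Regression function}: $g$ belongs to the class $\Sigma(\beta,L)$ of functions on $[0,1]^q$ whose partial derivatives of orders $0,\ldots,\langle\beta\rangle$ are bounded by $L$, and whose partial derivatives $Dg$ of order $\langle\beta\rangle$ satisfy $|Dg(\bx)-Dg(\by)|\le L\|\bx-\by\|^{\beta-\langle\beta\rangle}$.
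\item[(A2)] \textbf{Error distribution}: $F$ belongs to the class $\cF(\alpha,\lambda)$ of distribution functions with $F(0)=1$ and $Q(1-t)\ge-\lambda t^{1/\alpha}$ for $0<t\le1/2$.
\end{enumerate}
Every function satisfying (K1) of Selk et al.\ (2020) satisfies (A1) for some $L$. Their condition (K2) is \eqref{tail}, which implies (A2) for some $\lambda$. Assumption (A2) allows atoms, gaps in the support and an arbitrarily heavy left tail.

\subsection{The random design case}
\begin{enumerate}
\item[(A3)] \textbf{Design points}: $\bX_1,\ldots,\bX_n$ are iid with a density that is at least $c_X>0$ on $[0,1]^q$.
\end{enumerate}

\subsection{The fixed design case}
Here the design points are deterministic and may depend on $n$.
\begin{enumerate}
\item[(A3')] \textbf{Design points}: Each closed cube of side length $h_n$ in $[0,1]^q$ contains at least $d_n$ design points, where $h_n\to0$ and $d_n/\log n\to\infty$.
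\end{enumerate}
The sequence $h_n$ only describes the design. The estimator does not use it.

\section{Estimating the regression function}\label{sec:est}

The construction is the same for both designs. Put $\tau_n=2000\log n$.

\subsection{A confidence bound for a shift}

Let $N=2^{K+1}>200\tau_n$, and let $m_k=Np_k$ for $1\le|k|\le K$. For $y,y'\in\er^N$ and $\theta\in\er$ define
\[
G_k(\theta)=\max\Big(\{0\}\cup\big\{j-i:\ i/N,\,j/N\in I_k,\ y_{(i)}-y'_{(j)}>\theta\big\}\Big),
\]
\begin{equation}\label{Lambda}
W(\theta)=\sum_{1\le|k|\le K}\frac{G_k(\theta)^2}{m_k},\qquad
\Lambda(y,y')=\sup\{\theta:W(\theta)>8\tau_n\}.
\end{equation}
The step function $W$ decreases from $N-2$ to $0$. Hence $\Lambda(y,y')$ is finite and equals one of the differences $y_{(i)}-y'_{(j)}$. It is a lower confidence bound for the shift of $y$ relative to $y'$, obtained by inverting a rank test in the spirit of Hodges and Lehmann (1963). The corresponding upper bound is $-\Lambda(y',y)$.

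\subsection{Interpolation}

For $M\in\{1,2,4,\ldots\}$ partition $[0,1]^q$ into $M^q$ cubes $A$ of side length $1/M$, called cells, with centres $\bx_A$. Let
\[
R=40q,\qquad \nu_0=0,\qquad \nu_k=R2^{k-1}\quad(k\ge1),
\]
and let $m\ge0$ be the largest integer with $\nu_m\le(M-1)/2$. For a cell $A$ the points
\begin{equation}\label{nodes}
\bx_A+M^{-1}(\pm\nu_{k_1},\ldots,\pm\nu_{k_q}),\qquad 0\le k_1,\ldots,k_q\le m,
\end{equation}
are again centres of cells, if the $r$-th sign is taken to be $+$ when $x_A^{(r)}\le1/2$ and $-$ otherwise.

Let $z$ be a real function on the set of cells, which we identify with their centres. We define $\pi_Mz$ on $A$ as the polynomial of degree at most $m$ in each variable that agrees with $z$ at the points \eqref{nodes}. Geometric nodes, as in the extension operator of Seeley (1964), keep $\pi_M$ bounded while its degree grows. This is why no upper bound on $\beta$ is needed.

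\subsection{The estimator}

Let $N_M$ be the largest power of two not exceeding the smallest number of design points in a cell, with $N_M=0$ if some cell is empty. Call $M$ \textit{admissible} if $N_M>200\tau_n$.

For admissible $M$, keep the first $N_M$ observations in each cell and fix a reference cell $A_0$. Put $J=(1+\log_2M)^2$ and $z_0=0$. For $j=0,\ldots,J-1$, let $y_j^A$ be the vector of residuals $Y_i-\pi_Mz_j(\bX_i)$ of the observations kept in $A$, and set
\begin{align*}
z_{j+1}(A)&=z_j(A)+\Lambda(y_j^A,y_j^{A_0}),\\
w_j&=\max_A\big(-\Lambda(y_j^{A_0},y_j^A)-\Lambda(y_j^A,y_j^{A_0})\big)_+ .
\end{align*}
The estimator of the shape at resolution $M$, and its estimated stochastic error, are
\[
f_M=\pi_Mz_J,\qquad \hat w_M=\sum_{j=0}^{J-1}2^{j+1-J}w_j .
\]
Following Goldenshluger and Lepski (2011), let $\hat M$ be the smallest admissible minimizer of
\begin{equation}\label{crit}
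\crit(M)=2\hat w_M+\max_{M'\ge M\text{ admissible}}\big(\osc(f_M-f_{M'})-2\hat w_{M'}\big)_+ .
\end{equation}
Put $\hat f=f_{\hat M}$, or $\hat f=0$ if no $M$ is admissible. The estimator of the boundary is
\begin{equation}\label{ghat}
\hat g=\hat f+\max_{1\le i\le n}\big(Y_i-\hat f(\bX_i)\big).
\end{equation}

\begin{remark}\rm
The estimator is defined for every sample and depends on none of $\alpha,\beta,\lambda,L,c_X$. Apart from the ranges of the piecewise polynomials in \eqref{crit}, it requires $O(\log^3n)$ rounds of sorting, comparing and interpolating. The numerical constants are chosen to keep the proofs short. They are far too large for practical use, and we make no claim about small samples.
\end{remark}

\section{Main results}\label{sec:main}

Infima over $\tilde g$ below are taken over all estimators.

\subsection{The random design case}

\begin{theorem}\label{th:main}
Let $\alpha,\beta,\lambda,L>0$, and let $\rho_n$ be given by \eqref{rate}.
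\begin{enumerate}
\item[(a)] Under (A3), the estimator \eqref{ghat} satisfies
\[
\lim_{C\to\infty}\ \limsup_{n\to\infty}\ \sup_{g\in\Sigma(\beta,L),\,F\in\cF(\alpha,\lambda)}
\P\big(\|\hat g-g\|_\infty>C\rho_n\big)=0 .
\]
\item[(b)] There is $c>0$ such that, for any random or fixed design,
\[
\liminf_{n\to\infty}\ \inf_{\tilde g}\ \sup_{g\in\Sigma(\beta,L),\,F\in\cF(\alpha,\lambda)}
\P\big(\|\tilde g-g\|_\infty\ge c\rho_n\big)\ge\frac14 .
\]
This remains true if $F$ is also required to satisfy \eqref{tail}. For $\alpha\le2+q/\beta$ it holds with a single known Weibull distribution $F$.
\end{enumerate}
\end{theorem}

\pf See Section \ref{sec:pfmain}.

\begin{remark}\rm
The hypotheses of Theorem 4.1 in Selk et al.\ (2020) imply those of part (a), and $\rho_n$ is of smaller order than \eqref{old} exactly when $\alpha\ge2$. For $q=\beta=2$ and $\alpha=3$, for example, $(\log n/n)^{1/4}$ is replaced by $(\log n/n)^{1/3}$. The last line of \eqref{rate} is the error in the level. Its lower bound uses the fact that \eqref{tail} prescribes no rate for the remainder. We do not treat second-order conditions, under which endpoints can be estimated faster (Hall (1982)).
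\end{remark}

\subsection{The fixed design case}

The next result strengthens Theorem 4.3 of Selk et al.\ (2020), whose stochastic term is $(\log n/d_n)^{1/\alpha}$ for all $\alpha$.

\begin{theorem}\label{th:fixed}
Under (A1), (A2) and (A3'), the estimator \eqref{ghat} satisfies
\[
\|\hat g-g\|_\infty=O(h_n^\beta)+O_\P\big(s_n+n^{-1/\alpha}\big),
\qquad
s_n=\begin{cases}
\big(\frac{\log n}{d_n}\big)^{1/(\alpha\wedge2)}, & \alpha\ne2,\\[4pt]
\big(\frac{\log n}{d_n\log(d_n/\log n)}\big)^{1/2}, & \alpha=2,
\end{cases}
\]
uniformly over $\Sigma(\beta,L)$ and $\cF(\alpha,\lambda)$.
\end{theorem}

\pf See Section \ref{sec:pfmain}. \medskip

For the equidistant grid one may take $d_n\asymp nh_n^q$. The best choice of $h_n$ then gives $\rho_n$, which is optimal by Theorem \ref{th:main}(b).

\subsection{Adaptation to the error distribution}

We now drop (A2) and let $F$ be any distribution function on $\er$. Let $\Delta_k$ be the increment of $Q$ over $I_k$. For $\delta>0$ define, with $\delta/0=\infty$,
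\begin{equation}\label{Psi}
\Psi_F(\delta)=\sum_{k\ne0}p_k\min\Big(1,\frac{\delta}{\Delta_k}\Big)^2 .
\end{equation}
This function is positive, continuous and nondecreasing, and it tends to $1$ as $\delta\to\infty$. Hence there is a unique solution $\delta_n(F)$ of
\begin{equation}\label{deltan}
n\,(\delta/L)^{q/\beta}\,\Psi_F(\delta)=\log n .
\end{equation}
We use the following condition, a version of that in Cs\"org\H{o} and R\'ev\'esz (1978).
\begin{enumerate}
\item[(CR)] The support of $F$ is an interval. On its interior, $F$ has a positive and locally absolutely continuous density $\varphi$ with $F(1-F)|\varphi'|\le\kappa\varphi^2$ almost everywhere.
\end{enumerate}
In terms of $\ell=\varphi\circ Q$, the inequality reads $t(1-t)|\ell'(t)|\le\kappa\ell(t)$. Every log-concave density satisfies (CR) with $\kappa=1$, because $\ell$ is then concave and positive. The Weibull, gamma, beta and Student families satisfy it for all values of their parameters.

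\begin{theorem}\label{th:oracle}
Let $\beta,L>0$.
\begin{enumerate}
\item[(a)] Under (A3) there is $C=C(\beta,q,c_X)$ such that, for every $F$ and $n$ with $\delta_n(F)\le L/C$,
\[
\sup_{g\in\Sigma(\beta,L)}\P\big(\osc(\hat g-g)>C\delta_n(F)\big)\le2/n .
\]
\item[(b)] If $F$ satisfies (CR), there is $c=c(\beta,q,\kappa)>0$ such that, for any design,
\[
\inf_{\tilde g}\sup_{g\in\Sigma(\beta,L)}\P\big(\osc(\tilde g-g)\ge c\,\delta_n(F)\big)\longrightarrow1 .
\]
Here $\tilde g$ may depend on $F$, $\beta$ and $L$.
\item[(c)] For every continuous $F$ there is a distribution function $F^*$ with the same gaps $\Delta_k$, and hence the same $\delta_n$, for which the conclusion of (b) holds with $c=c(\beta,q)$.
\end{enumerate}
\end{theorem}

\pf See Section \ref{sec:pforacle}. \medskip

Under (CR), therefore, knowing $F$ improves the estimation of the shape by at most a constant factor. By (c), the bound in (a) is the best possible in terms of the gaps $\Delta_k$. One might hope for an estimator that matches the oracle uniformly over all $F$. This is impossible, at least for large $\beta$.

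\begin{proposition}\label{prop:no}
Assume (A3) and $\beta\ge26q$. There are classes $\mathcal G_n$ of distributions with right endpoint $0$, a constant $C$, and estimators $\tilde g_F$ depending on $F$, such that
\begin{align*}
\sup_{g\in\Sigma(\beta,L),\,F\in\mathcal G_n}\P\big(\|\tilde g_F-g\|_\infty>Cn^{-13}\big)&\longrightarrow0,\\
\inf_{\tilde g}\sup_{g\in\Sigma(\beta,L),\,F\in\mathcal G_n}\P\big(\osc(\tilde g-g)\ge n^{-1}\big)&\longrightarrow1 .
\end{align*}
\end{proposition}

\pf See Section \ref{sec:pfno}. \medskip

Compton and Valiant (2025) prove an impossibility result of this type for location estimation.

\section{Proofs of the main results}\label{sec:proofs}

We may write $\e_i=Q(U_i)$, where the $U_i$ are iid uniform on $(0,1)$ and independent of the design.

\subsection{An oracle inequality}

For $N>200\tau_n$ put $\sigma_F(N)=\inf\{\delta>0:N\Psi_F(\delta)>200\tau_n\}$, which is finite. All upper bounds for $\hat g$ follow from the next result.

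\begin{proposition}\label{prop:key}
Let $F$ and the design be arbitrary, and let $g\in\Sigma(\beta,L)$. Conditionally on the design, with probability at least $1-1/n$,
\begin{equation}\label{key}
\osc(\hat g-g)\le\min_{M\text{ admissible}}\big\{C_{\beta,q}LM^{-\beta}+48\,\sigma_F(N_M)\big\}.
\end{equation}
Moreover, for every sample,
\begin{equation}\label{level}
\|\hat g-g\|_\infty\le\osc(\hat g-g)+\big|\max_i\e_i\big| .
\end{equation}
\end{proposition}

The proof needs three lemmas. For $U\in(0,1)^N$ with $N=2^{K+1}$, define
\[
Z(t)=\#\{i:U_i\le t\}-Nt,\qquad D_k=\sup_{t\in I_k}|Z(t)|,\qquad
V(U)=\sum_{1\le|k|\le K}\frac{(D_k\wedge m_k)^2}{m_k}.
\]
The first lemma shows that all $2K$ levels together cost only one factor $\log N$. This is what removes the logarithm at $\alpha=2$.

\begin{lemma}\label{lem:V}
If $U$ has iid uniform entries, then $\P(V(U)>x)\le3N^4e^{-x/240}$ for all $x>0$.
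\end{lemma}

\pf Consider the intervals $I_j$, $1\le|j|\le K$, together with $[1-1/N,1]$ and $[0,1/N]$, which receive the indices $K+1$ and $-K-1$. Let $\mu_j$ be $N$ times the length of the $j$-th interval, and let $t_j$ be its endpoint farther from $1/2$. Let $e_j$ be the supremum of $|Z(t)-Z(t_j)|$ over this interval. Put $S_j=e_j^2/(\mu_j+e_j)$ and $S=\sum_jS_j$. Solving for $e_j$ gives $e_j\le S_j+\sqrt{\mu_jS_j}$.

Let $k\ge1$. Since $Z(1)=0$, we have $D_k\le\sum_{j\ge k}e_j$. Also $\mu_j\le2^{1+k-j}m_k$ for $j\ge k$. Therefore
\[
\frac{D_k\wedge m_k}{\sqrt{m_k}}\le\frac{S\wedge m_k}{\sqrt{m_k}}+\sqrt2\sum_{j\ge k}2^{(k-j)/2}\sqrt{S_j},
\]
and the symmetric bound holds for $k\le-1$. Summing geometric series gives $\sum_k(S\wedge m_k)^2/m_k\le8S$. By Minkowski's and Young's inequalities,
\[
V(U)\le\Big(\sqrt8+\frac{\sqrt2}{1-2^{-1/2}}\Big)^2S\le60S .
\]

Now replace the sample by a Poisson process of intensity $N$ on $[0,1]$. The $S_j$ are then independent. Doob's inequality for the exponential martingale gives the Bernstein bound
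\[
\P(e_j\ge y)\le2\exp\Big(-\frac{y^2}{2(\mu_j+y/3)}\Big).
\]
Hence $\P(S_j\ge x)\le2e^{-x/2}$ and $\E e^{S_j/4}\le3$. The original sample is recovered by conditioning on a total of $N$ points, an event of probability at least $1/(e\sqrt N)$. Thus, for the original sample,
\[
\P(S>x/60)\le e\sqrt N\,3^{2K+2}e^{-x/240}\le3N^4e^{-x/240}.
\]
\boxi

The second lemma is deterministic, so it applies to residuals that depend on the data in any way.

\begin{lemma}\label{lem:shift}
Let $N=2^{K+1}>200\tau_n$, and let $U,U'\in(0,1)^N$ satisfy $V(U),V(U')\le\tau_n$. Suppose that $|y_i-Q(U_i)-a|\le\omega$ and $|y_i'-Q(U_i')-a'|\le\omega$ for all $i$. Then
\[
a-a'-2\omega-\sigma_F(N)\le\Lambda(y,y')\le a-a'+2\omega .
\]
\end{lemma}

\pf Let $Z'$ and $D_k'$ refer to $U'$. Sorting does not increase distances in the maximum norm, and $Q$ is nondecreasing. Hence, for all $i,j$,
\begin{equation}\label{sort}
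\big|y_{(i)}-y'_{(j)}-\big(Q(U_{(i)})-Q(U'_{(j)})\big)-(a-a')\big|\le2\omega .
\end{equation}

\textit{Upper bound.} Let $\theta\ge a-a'+2\omega$. Suppose that $i<j$, that $i/N,j/N\in I_k$, and that $y_{(i)}-y'_{(j)}>\theta$. Then $U_{(i)}>U'_{(j)}$ by \eqref{sort}. Put $t=(i+j)/(2N)\in I_k$. If $U_{(i)}>t$, then $Z(t)\le-(j-i)/2$. Otherwise $U'_{(j)}<t$, and $Z'(t)\ge(j-i)/2$. Thus $G_k(\theta)\le2\max(D_k,D_k')$. Since also $G_k(\theta)\le m_k$, we obtain
\[
W(\theta)\le4\big(V(U)+V(U')\big)\le8\tau_n .
\]

\textit{Lower bound.} Let $\delta>\sigma_F(N)$ and $\theta<a-a'-2\omega-\delta$. Divide $I_k$ into $\max(1,\lceil\Delta_k/\delta\rceil)$ intervals of equal length $\gamma_k$. Then $\gamma_k\ge\frac12p_k\min(1,\delta/\Delta_k)$, and one of these intervals, say $[t,t']$, satisfies $Q(t')-Q(t)\le\delta$. Put
\[
i=\lfloor Nt+D_k\rfloor+1,\qquad j=\lceil Nt'-D_k'\rceil .
\]
If $i<j$, then $i/N,j/N\in I_k$, $U_{(i)}>t$ and $U'_{(j)}\le t'$. In that case \eqref{sort} gives $y_{(i)}-y'_{(j)}>\theta$. In either case $G_k(\theta)\ge j-i\ge N\gamma_k-D_k-D_k'-1$. Since $N\gamma_k\le m_k$, it follows that
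\[
N\gamma_k\le G_k(\theta)+D_k\wedge m_k+D_k'\wedge m_k+1 .
\]
We have $\sum_{1\le|k|\le K}1/m_k\le4$ and $\sum_{|k|>K}p_k=2/N$. Minkowski's inequality therefore gives
\[
\frac{N\Psi_F(\delta)-2}{4}\le\sum_{1\le|k|\le K}\frac{(N\gamma_k)^2}{m_k}
\le\big(\sqrt{W(\theta)}+2\sqrt{\tau_n}+2\big)^2 .
\]
If $W(\theta)\le8\tau_n$, this would imply $N\Psi_F(\delta)\le200\tau_n$, contrary to the choice of $\delta$. Hence $W(\theta)>8\tau_n$ and $\Lambda(y,y')\ge\theta$.
\boxi

\begin{lemma}\label{lem:pi}
For every $z$, every cell $A$ and all $\bx\in A$,
\begin{equation}\label{contr}
|\pi_Mz(\bx)-z(A)|\le\osc(z)/8 .
\end{equation}
If $g\in\Sigma(\beta,L)$ and $g_M(A)=g(\bx_A)$, then $\|g-\pi_Mg_M\|_\infty\le C_{\beta,q}LM^{-\beta}$.
\end{lemma}

\pf Let $P_0,\ldots,P_m$ be the Lagrange polynomials for the nodes $\nu_0,\ldots,\nu_m$. We use $\prod_{j\ge1}(1+1/(2\nu_j))\le e^{1/R}$ and $\prod_{i\ge1}(1-2^{-i})^{-1}<3.5$. For $|t|\le1/2$ and $k\ge1$ they give
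\begin{equation}\label{lagr}
|P_k(t)|=\frac{|t|}{\nu_k}\prod_{j\ge1,\,j\ne k}\frac{|\nu_j-t|}{|\nu_j-\nu_k|}
\le\frac{3.5\,e^{1/R}}{2^kR}\prod_{i=1}^{k-1}\frac1{2^i-1}
\le\frac2R\,2^{-k(k-1)/2}.
\end{equation}
Since $\sum_kP_k=1$, we get $|P_0(t)-1|+\sum_{k\ge1}|P_k(t)|\le8/R$.

At $\bx\in A$, the operator $\pi_M$ gives the node \eqref{nodes} the weight $\prod_rP_{k_r}(t_r)$, where $t_r=\pm M(x^{(r)}-x_A^{(r)})\in[-1/2,1/2]$. The $\ell_1$-distance between these weights and the unit mass at $\bx_A$ is at most $(1+8/R)^q-1\le e^{1/5}-1<1/4$. As $\pi_M$ preserves constants, we may assume $\|z\|_\infty=\osc(z)/2$, and \eqref{contr} follows.

If $m<\langle\beta\rangle$, then $M$ is bounded in terms of $\beta$ and $q$, and the second claim follows from $\|g\|_\infty\le L$ and \eqref{contr}. Otherwise, the interpolation on $A$ reproduces the Taylor polynomial of $g$ of degree $\langle\beta\rangle$ at $\bx_A$. The Taylor remainder at $\by$ is at most $CL\|\by-\bx_A\|^\beta$. Hence
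\[
|g(\bx)-\pi_Mg_M(\bx)|\le CLM^{-\beta}\Big(1+\prod_{r=1}^q\sum_{k=0}^m|P_k(t_r)|(1+\nu_k)^\beta\Big).
\]
By \eqref{lagr}, the sums are bounded independently of $m$.
\boxi

\noindent\textbf{Proof of Proposition \ref{prop:key}:}
Fix the design. There are at most $2n$ pairs $(M,A)$ with $M$ admissible. By Lemma \ref{lem:V}, with probability at least $1-6n^5n^{-8}\ge1-1/n$, the vector of the $U_i$ kept in $A$ satisfies $V\le\tau_n$ for all these pairs. We work on this event.

\textit{Step 1: a fixed resolution.} Let $M$ be admissible, and put
\[
\sigma=\sigma_F(N_M),\qquad b=\|g-\pi_Mg_M\|_\infty,\qquad \xi_j=z_j-g_M,\qquad v_j=\osc(\xi_j).
\]
We have $g-\pi_Mz_j=(g-\pi_Mg_M)-\pi_M\xi_j$. By \eqref{contr},
\begin{equation}\label{res}
|(g-\pi_Mz_j)(\bx)+\xi_j(A)|\le\omega_j:=b+v_j/8\qquad\text{for }\bx\in A .
\end{equation}
So Lemma \ref{lem:shift} applies to the residuals. With $\mu=\xi_j(A_0)-\xi_j(A)$ it gives
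\[
\Lambda(y_j^A,y_j^{A_0})-\mu\in[-2\omega_j-\sigma,\,2\omega_j],\qquad
-\Lambda(y_j^{A_0},y_j^A)-\mu\in[-2\omega_j,\,2\omega_j+\sigma].
\]
The first quantity equals $\xi_{j+1}(A)-\xi_j(A_0)$. By the second inclusion and the definition of $w_j$, it is also at least $-2\omega_j-w_j$. Therefore
\begin{equation}\label{rec}
v_{j+1}\le v_j/2+4b+\min(w_j,\sigma),\qquad w_j\le v_j/2+4b+2\sigma .
\end{equation}

Iterating \eqref{rec} with $\sigma$ gives $v_j\le2^{-j}v_0+8b+2\sigma$, and hence $w_j\le2^{-j-1}v_0+8b+3\sigma$. Iterating it with $w_j$ gives $v_J\le2^{-J}v_0+8b+\hat w_M$. Moreover, \eqref{res} gives $\osc(f_M-g)\le2b+\frac54v_J$.

Now $v_0\le2L$ and $J2^{-J}\le C_\beta M^{-\beta}$. By Lemma \ref{lem:pi}, we can choose $B_M=C_{\beta,q}LM^{-\beta}$ with $B_M\ge16b+2J2^{-J}v_0$. Then
\begin{equation}\label{single}
\osc(f_M-g)\le B_M+2\hat w_M,\qquad \hat w_M\le B_M+6\sigma_F(N_M).
\end{equation}

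\textit{Step 2: the selection.} Let $M$ be admissible. For admissible $M'\ge M$, \eqref{single} gives $\osc(f_M-f_{M'})-2\hat w_{M'}\le2B_M+2\hat w_M$. Hence
\[
\crit(\hat M)\le\crit(M)\le2B_M+4\hat w_M .
\]
If $\hat M\ge M$, then $\osc(\hat f-g)\le B_M+2\hat w_{\hat M}\le B_M+\crit(\hat M)$. If $\hat M<M$, then
\[
\osc(\hat f-g)\le\osc(f_{\hat M}-f_M)+\osc(f_M-g)\le\crit(\hat M)+B_M+4\hat w_M .
\]
In both cases $\osc(\hat f-g)\le3B_M+8\hat w_M\le11B_M+48\sigma_F(N_M)$. This proves \eqref{key}.

\textit{Step 3: the level.} With $u=\hat f-g$ we have $\hat g(\bx)-g(\bx)=\max_i\{\e_i+u(\bx)-u(\bX_i)\}$, which gives \eqref{level}.
\boxi

\subsection{Proof of Theorem \ref{th:oracle}}\label{sec:pforacle}

Write $\delta_n=\delta_n(F)$ and $h=(\delta_n/L)^{1/\beta}$. Then $nh^q\Psi_F(\delta_n)=\log n$, and in particular $nh^q\ge\log n$.

\medskip\noindent\textbf{Proof of (a):}
Define $D\ge1$ by $c_XD^q=2\cdot10^6$. If $C\ge D^\beta$, then $Dh\le1$, so there is a power of two $M$ with $Dh\le1/M<2Dh$. There are at most $n$ cells. Each has expected count at least $c_XnM^{-q}\ge2\cdot10^6\log n$. By Chernoff's bound, with probability at least $1-1/n$ every count is at least half its mean. On this event
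\[
N_M\Psi_F(\delta_n)\ge\tfrac14c_XD^q\,nh^q\Psi_F(\delta_n)>200\tau_n .
\]
Thus $M$ is admissible and $\sigma_F(N_M)\le\delta_n$. Since $LM^{-\beta}\le(2D)^\beta\delta_n$, the claim follows from \eqref{key}.
\boxi

The lower bounds rest on the following estimate of the Hellinger distance between translates.

\begin{lemma}\label{lem:hell}
If $F$ satisfies (CR), there is $C_1=C_1(\kappa)$ such that
\begin{equation}\label{hell}
\int\big(\sqrt{\varphi(y)}-\sqrt{\varphi(y-t)}\big)^2dy\le C_1\Psi_F(t)\qquad\text{for all }t>0 .
\end{equation}
For every continuous $F$ there is a distribution with the same gaps $\Delta_k$ whose density satisfies \eqref{hell} with $C_1=\pi^2$.
\end{lemma}

\pf Suppose that a density can be written as $\sum_k\phi_k^2$, where the $\phi_k$ are absolutely continuous on $\er$ and
\begin{equation}\label{pieces}
4\|\phi_k\|_2^2\le C_1p_k,\qquad \|\phi_k'\|_2^2\le C_1p_k/\Delta_k^2 .
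\end{equation}
By the reverse triangle inequality in $\ell_2$, the left side of \eqref{hell} is at most
\[
\sum_k\|\phi_k-\phi_k(\cdot-t)\|_2^2\le\sum_k\min\big(4\|\phi_k\|_2^2,\,t^2\|\phi_k'\|_2^2\big)\le C_1\Psi_F(t).
\]
It remains to find such decompositions.

If $F$ is continuous, then all $\Delta_k>0$. Let $y_k=Q(\min I_k)$. Put $\phi_k(y)=(2p_k/\Delta_k)^{1/2}\sin(\pi(y-y_k)/\Delta_k)$ on $[y_k,y_k+\Delta_k]$, and $\phi_k=0$ elsewhere. Then $\sum_k\phi_k^2$ is a density with the same dyadic quantiles as $F$, and \eqref{pieces} holds with $C_1=\pi^2$.

Now assume (CR). Let $I_k^*$ be the union of $I_k$ and its two neighbours. Let $\vartheta_k$ equal $1$ on $I_k$, decrease linearly to $0$ across each neighbour, and vanish outside $I_k^*$. Put $\chi_k=\vartheta_k/(\sum_j\vartheta_j^2)^{1/2}$. Then $\sum_k\chi_k^2=1$ and $|\chi_k'|\le C/p_k$.

On $I_k^*$ we have $t(1-t)\asymp p_k$, so $|\ell'|\le C\kappa\ell/p_k$, and $\log\ell$ varies by at most $C\kappa$. Since $\Delta_k=\int_{I_k}1/\ell$, it follows that $\ell\le C_\kappa p_k/\Delta_k$ on $I_k^*$. The functions $\phi_k=(\chi_k\circ F)\sqrt\varphi$ satisfy $\sum_k\phi_k^2=\varphi$, and the substitution $t=F(y)$ gives
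\[
\|\phi_k\|_2^2=\int_0^1\chi_k^2\le4p_k,\qquad
\|\phi_k'\|_2^2=\int_{I_k^*}\big(\chi_k'\ell+\tfrac12\chi_k\ell'\big)^2\le C_\kappa\,\frac{p_k}{\Delta_k^2}.
\]
\boxi

\noindent\textbf{Proof of (b) and (c):}
By Lemma \ref{lem:hell}, it suffices to treat a distribution $F$ with a density satisfying \eqref{hell}. From $\Psi_F(\delta)\ge\frac14\min(1,\delta/\Delta_1)^2$ we get $h=O((\log n/n)^{1/(2\beta+q)})$. Thus $\delta_n\to0$, and $\Psi_F(\delta_n)\to0$ because all $\Delta_k>0$. Let $M=\lceil D/h\rceil$, with a constant $D\ge1$ to be chosen, and partition $[0,1]^q$ into $M^q$ cells. For large $n$ we have $n^{1/(4\beta+2q)}\le M\le2D/h$.

Fix a smooth function $\zeta$ with compact support in $(-1/2,1/2)^q$ and $0\le\zeta\le\zeta(0)=1$. For $\omega\in\{0,1\}^{M^q}$ put
\[
g_\omega(\bx)=a\sum_A\omega_A\,\zeta\big(M(\bx-\bx_A)\big),\qquad a=c_0LM^{-\beta}.
\]
For sufficiently small $c_0=c_0(\beta,q)\le1$, all $g_\omega$ lie in $\Sigma(\beta,L)$. Also $c_0(2D)^{-\beta}\delta_n\le a\le\delta_n$. The $g_\omega$ vanish at the origin, so $\osc(g_\omega-g_{\omega'})\ge a$ for $\omega\ne\omega'$. An estimator with $\osc(\tilde g-g_\omega)<a/2$ therefore identifies $\omega$.

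Give $\omega$ the uniform prior and condition on the design. The cells then carry independent binary testing problems. At least half of the cells contain at most $2nM^{-q}$ design points. For such a cell and large $n$, \eqref{hell} shows that the Hellinger affinity $\varrho$ of the two hypotheses satisfies
\[
\varrho\ge\big(1-\tfrac12C_1\Psi_F(\delta_n)\big)^{2nM^{-q}}
\ge\exp\big(-2C_1nM^{-q}\Psi_F(\delta_n)\big)\ge n^{-2C_1D^{-q}} .
\]
Choose $D=D(\beta,q,C_1)$ so large that this gives $\varrho^2\ge M^{-q/2}$. By Le Cam's inequality, the Bayes error in such a cell is at least $\varrho^2/4$. Hence any procedure identifies all of $\omega$ with probability at most
\[
\big(1-M^{-q/2}/4\big)^{M^q/2}\le\exp\big(-M^{q/2}/8\big)\longrightarrow0 .
\]
\boxi

\subsection{Proofs of Theorems \ref{th:main} and \ref{th:fixed}}\label{sec:pfmain}

Put $\psi_\alpha(\delta)=\delta^{\alpha\wedge2}$ for $\alpha\ne2$, and $\psi_2(\delta)=\delta^2\log(1/\delta)$. Let $F_0$ be the Weibull distribution with quantile function $Q_0(t)=-\lambda_0(\log(1/t))^{1/\alpha}$, where $\lambda_0=2^{-1/\alpha}\lambda$.

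\begin{lemma}\label{lem:tail}
If $F\in\cF(\alpha,\lambda)$, then $\Psi_F(\lambda\delta)\ge\psi_\alpha(\delta)/4$ for $0<\delta\le1/2$. The distribution $F_0$ belongs to $\cF(\alpha,\lambda)$ and satisfies \eqref{tail} and (CR). Moreover, $\Psi_{F_0}(\delta)\le C_{\alpha,\lambda}\psi_\alpha(\delta)$ for $0<\delta\le1/2$.
\end{lemma}

\pf For $k\ge1$ we have $\Delta_k\le-Q(1-2^{-k})\le\lambda2^{-k/\alpha}$. Hence
\begin{equation}\label{sum}
\Psi_F(\lambda\delta)\ge\sum_{k\ge1}2^{-k-1}\min\big(1,\delta^22^{2k/\alpha}\big).
\end{equation}
Let $k^*=\lfloor\alpha\log_2(1/\delta)\rfloor$. The term $k=1$ is at least $\delta^2/4$, and the term $k=k^*+1$ is at least $\delta^\alpha/4$. If $\alpha=2$, each of the first $k^*\ge\log(1/\delta)$ terms equals $\delta^2/2$. This proves the first claim.

We have $F_0\in\cF(\alpha,\lambda)$ because $-\log(1-t)\le2t$ for $t\le1/2$. Condition \eqref{tail} holds with $c=\lambda_0^{-\alpha}$. The function $\ell(t)$ is proportional to $t(\log(1/t))^{1-1/\alpha}$, and $\log(1/t)\ge1-t$. So (CR) holds with $\kappa=1+|1-1/\alpha|$.

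Finally, for $F_0$ and $k\ge1$ we have $\Delta_k\asymp2^{-k/\alpha}$ and $\Delta_{-k}\asymp k^{1/\alpha-1}$. The negative indices therefore contribute $O(\delta^2)$ to $\Psi_{F_0}(\delta)$. The positive indices contribute at most a constant multiple of the sum in \eqref{sum}. Splitting that sum at $k^*$ shows that it is $O(\psi_\alpha(\delta))$.
\boxi

\noindent\textbf{Proof of Theorem \ref{th:main}:}
Put $\rho_n^*=(\log n/n)^{\beta/((\alpha\wedge2)\beta+q)}$ for $\alpha\ne2$, and $\rho_n^*=n^{-\beta/(2\beta+q)}$ for $\alpha=2$. For large $n$ we have $\rho_n=\max(\rho_n^*,n^{-1/\alpha})$. In all cases $n(\rho_n^*)^{q/\beta}\psi_\alpha(\rho_n^*)\asymp\log n$. By \eqref{deltan}, Lemma \ref{lem:tail} and the monotonicity of $\Psi_F$,
\begin{equation}\label{compare}
c\rho_n^*\le\delta_n(F_0)\le\sup_{F\in\cF(\alpha,\lambda)}\delta_n(F)\le C\rho_n^*
\end{equation}
for large $n$. Furthermore, (A2) gives, for $0<x\le n/2$,
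\begin{equation}\label{max}
\P\Big(\big|\max_i\e_i\big|>\lambda(x/n)^{1/\alpha}\Big)\le\P\big(\max_iU_i<1-x/n\big)\le e^{-x}.
\end{equation}
Part (a) follows from Theorem \ref{th:oracle}(a), \eqref{level}, \eqref{compare} and \eqref{max}.

For (b), apply Theorem \ref{th:oracle}(b) to $F_0$ and use $\|u\|_\infty\ge\osc(u)/2$. By \eqref{compare}, this gives the lower bound with $\rho_n^*$ in place of $\rho_n$, and settles the case $\alpha\le2+q/\beta$.

It remains to prove the lower bound $n^{-1/\alpha}$. Let $\theta=\frac12\lambda_0(2n)^{-1/\alpha}$ and define the increasing function
\[
\chi(x)=\begin{cases}x-x^2/(4\theta), & 0\le x\le2\theta,\\ x-\theta, & x>2\theta.\end{cases}
\]
Let $\e_i$ have distribution $F_0$, and let $F_1$ be the distribution of $-\chi(|\e_i|)$. Since $0\le\chi(x)\le x$, we have $F_1\in\cF(\alpha,\lambda)$. Since $\chi(x)/x\to1$ as $x\to0$, the distribution $F_1$ satisfies \eqref{tail} with the same constants as $F_0$.

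Compare $(g,F)=(0,F_0)$ with $(g,F)=(-\theta,F_1)$, where $\theta\le L$ for large $n$. The responses $\e_i$ and $-\theta-\chi(|\e_i|)$ coincide whenever $|\e_i|\ge2\theta$. So the two samples are equal with probability at least $1-n(2\theta/\lambda_0)^\alpha=1/2$. Under one of the two hypotheses, any estimator therefore has error at least $\theta/2$ with probability at least $1/4$.
\boxi

\noindent\textbf{Proof of Theorem \ref{th:fixed}:}
Choose the power of two $M$ with $h_n<1/M\le2h_n$. Every cell contains a closed cube of side length $h_n$, so $N_M\ge d_n/2$, and $M$ is admissible for large $n$. We have $s_n\to0$. For a sufficiently large constant $C$ and all large $n$, also $\psi_\alpha(Cs_n)>1600\tau_n/d_n$. Lemma \ref{lem:tail} then gives $\sigma_F(N_M)\le C\lambda s_n$. The claim follows from Proposition \ref{prop:key} and \eqref{max}.
\boxi

\subsection{Proof of Proposition \ref{prop:no}}\label{sec:pfno}

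Let $D=n^3$, $\eta=n^{-13}$ and $a_0=0$. Call $a\in[-1,0]^D$ \textit{separated} if the differences $a_j-a_k$, for $0\le j\ne k\le D$, are pairwise more than $2\eta$ apart. Let $F_a$ be the uniform distribution on $a_0,\ldots,a_D$, and put $\mathcal G_n=\{F_a:a\text{ separated}\}$.

\textit{Unknown $F$.} Draw $a$ uniformly from $[-1,0]^D$. The difference of two distinct formal differences is a nonzero integer combination of $a_1,\ldots,a_D$, so it has a density bounded by $1$. Hence $a$ is separated with probability at least $1-4\eta(D+1)^4=1-O(1/n)$.

Now draw $n$ errors from $F_a$ by drawing their indices. With probability $1-O(n^2/D)$ the indices are distinct and nonzero, and given this event the errors are iid uniform on $[-1,0]$. So the mixture over separated $a$ is within total variation distance $O(1/n)$ of the model with uniform errors.

The uniform distribution satisfies (CR) and has $\Delta_k=p_k$. Thus $\Psi_F(\delta)\asymp\delta$ for small $\delta$, and $\delta_n(F)\asymp(\log n/n)^{\beta/(\beta+q)}$, which is of larger order than $1/n$. The second claim now follows from Theorem \ref{th:oracle}(b).

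\textit{Known $F$.} By Kolmogorov and Tikhomirov (1959), $\Sigma(\beta,L)$ contains an $\eta$-net $\mathcal N$ for the supremum norm with $\log|\mathcal N|\le C\eta^{-q/\beta}\le C\sqrt n$. Let $\tilde g_F$ be the first element of $\mathcal N$ all of whose residuals lie within $\eta$ of an atom of $F=F_a$. Such an element exists, because $\mathcal N$ is an $\eta$-net.

If $|t|>\eta$, separation implies that at most one pair $(j,k)$ satisfies $|a_j+t-a_k|\le\eta$. Hence $\e_i+t$ lies within $\eta$ of an atom with probability at most $1/2$. Choose a power of two $M$ with $C'n^{-1/2}\le M^{-q}<2^qC'n^{-1/2}$. An element $f\in\mathcal N$ with $|f-g|>\eta$ throughout some cell is selected with probability at most $\exp(-c_XC'\sqrt n/2)$. For large $C'$, a union bound shows that, with probability tending to one, every cell contains a point at which $u=\tilde g_F-g$ satisfies $|u|\le\eta$.

Since $u\in\Sigma(\beta,2L)$, Lemma \ref{lem:pi} gives $|u(\bx)-u(\by)|\le CM^{-\beta}+\|u\|_\infty/2$ whenever $\bx$ and $\by$ lie in the same cell. On the event just described, it follows that
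\[
\|u\|_\infty\le2\eta+2CM^{-\beta}=O\big(n^{-13}+n^{-\beta/(2q)}\big)=O(n^{-13}).
\]
\boxi

\section*{References}

\begin{description}
\item Compton, S. and Schramm, T. (2026). Algorithms for adaptive and heteroskedastic linear regression at the computational threshold. arXiv:2608.18402.

\item Compton, S. and Valiant, G. (2025). Attainability of two-point testing rates for finite-sample location estimation. Preprint.

\item Cs\"org\H{o}, M. and R\'ev\'esz, P. (1978). Strong approximations of the quantile process. \textit{The Annals of Statistics}, \textbf{6}, 882--894.

\item Drees, H., Neumeyer, N. and Selk, L. (2019). Estimation and hypotheses testing in boundary regression models. \textit{Bernoulli}, \textbf{25}, 424--463.

\item Fang, Y., Xue, L., Martins-Filho, C. and Yang, L. (2022). Robust estimation of additive boundaries with quantile regression and shape constraints. \textit{Journal of Business \& Economic Statistics}, \textbf{40}, 615--628.

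\item Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \textit{The Annals of Statistics}, \textbf{39}, 1608--1632.

\item Greene, W. H. (1980). Maximum likelihood estimation of econometric frontier functions. \textit{Journal of Econometrics}, \textbf{13}, 27--56.

\item Hall, P. (1982). On estimating the endpoint of a distribution. \textit{The Annals of Statistics}, \textbf{10}, 556--568.

\item Hall, P. and Van Keilegom, I. (2009). Nonparametric ``regression'' when errors are positioned at end-points. \textit{Bernoulli}, \textbf{15}, 614--633.

\item Hodges, J. L. and Lehmann, E. L. (1963). Estimates of location based on rank tests. \textit{The Annals of Mathematical Statistics}, \textbf{34}, 598--611.

\item Jirak, M., Meister, A. and Rei{\ss}, M. (2014). Adaptive function estimation in nonparametric regression with one-sided errors. \textit{The Annals of Statistics}, \textbf{42}, 1970--2002.

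\item Kolmogorov, A. N. and Tikhomirov, V. M. (1959). $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. \textit{Uspekhi Matematicheskikh Nauk}, \textbf{14}(2), 3--86.

\item Lepski, O. (2015). Adaptive estimation over anisotropic functional classes via oracle approach. \textit{The Annals of Statistics}, \textbf{43}, 1178--1242. Problem numbering as in arXiv:1405.4504.

\item Martins-Filho, C. and Yao, F. (2007). Nonparametric frontier estimation via local linear regression. \textit{Journal of Econometrics}, \textbf{141}, 283--319.

\item Seeley, R. T. (1964). Extension of $C^\infty$ functions defined in a half space. \textit{Proceedings of the American Mathematical Society}, \textbf{15}, 625--626.

\item Selk, L., Tillier, C. and Marigliano, O. (2020). Multivariate boundary regression models. arXiv:2004.09881.

\item Wang, Q. and Gao, C. (2026). Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749.

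\item Young, E. H., Shah, R. D. and Samworth, R. J. (2026). Outrigger local polynomial regression. arXiv:2603.11282.
\end{description}

\end{document}
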